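# Adiabatic theorems for operators with time-dependent domains under minimal regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem without spectral gap condition for closed operators $A(t)$ with time-dependent domains in a Banach space, in which bounded well-posedness replaces all regularity and resolvent assumptions on $A$. For skew-adjoint operators defined by symmetric sesquilinear forms, we determine how much time regularity is needed. The adiabatic theorem holds for all families of forms with concave modulus of continuity $\omega$ if and only if $\int_0^1\omega(h)^2h^{-2}\,dh<\infty$. In particular, it holds for Hölder exponents above $1/2$, and it can fail at $1/2$ even with a uniform spectral gap.

*Subject classification and key words:* 34E15, 34G10, 35Q41, 47D06. Adiabatic theorems, time-dependent domains, non-semisimple eigenvalues, sesquilinear forms, optimal regularity.

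## 1 Introduction

Let $A(t):D(A(t))\subset X\to X$, $t\in I:=[0,1]$, be densely defined closed operators in a complex Banach space. Let $U_\varepsilon(t,s)$ be the solution operators of

$$u'=\tfrac1\varepsilon A(t)u. \tag{1.1}$$

Given eigenvalues $\lambda(t)$ of $A(t)$ with spectral projections $P(t)$, an adiabatic theorem asserts that

$$(1-P(t))U_\varepsilon(t,0)P(0)\longrightarrow0\qquad(\varepsilon\searrow0). \tag{1.2}$$

For skew-adjoint operators and isolated eigenvalues, such results go back to Born and Fock [BF] and Kato [Ka]. The gap condition was relaxed or removed by Bornemann [B], Avron and Elgart [AE] and Teufel [T]. Elgart and Schenker [ES] obtained strong convergence for infinitely degenerate eigenvalues of unitarily equivalent operators. Avron, Fraas, Graf and Grech [AFGG] treated $C^1$ families of contraction generators with a common domain. Schmid [S1] treated non-semisimple eigenvalues of absolutely continuous families, again with a common domain.

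For time-dependent domains, the strongest results we know of are those of Schmid [S2]. His general theorem without gap condition (Theorem 3.4 there) assumes that the $U_\varepsilon$ exist and are uniformly bounded. It also requires a ray in the resolvent set ending at $\lambda(t)$, differentiability of the resolvent in $t$, and bounds along the ray for the reduced resolvent and its derivative. Moreover, $\lambda$ and $P$ must be continuously differentiable and $P$ must have finite rank. His theorem for operators defined by forms $a(t)$ (Theorem 4.9 there), which extends [B], requires $a$ to be twice continuously differentiable.

In this paper we improve both theorems. In simplified form, the results are as follows.

1. If the $U_\varepsilon$ exist on $D(A(t))$ and are uniformly bounded, $P$ is absolutely continuous, and $\lambda$ and $AP$ are integrable, then (1.2) holds strongly. It holds in norm if $P$ has finite rank. Nothing is assumed about the resolvents (Theorem 3.4).

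2. For forms with modulus of continuity $\omega$, the condition
$$\int_0^1\frac{\omega(h)^2}{h^2}\,dh<\infty \tag{1.3}$$
suffices, without any well-posedness assumption. Weak solutions exist and all of them are adiabatic (Theorem 4.4). When there is a unitary propagator, spectral projections for arbitrary Borel sets are allowed, provided $P'$ is compact (Theorem 4.5).

3. For every concave modulus violating (1.3) there is a counterexample with a simple, uniformly isolated eigenvalue and real-analytic $P$ (Theorem 4.7). Also, absolute continuity of $P$ cannot be weakened to continuity and bounded variation (Example 3.5).

As in [AE] and [AFGG], the proofs approximate the coupling $P'P$ from the range of $A-\lambda$ and integrate by parts. In [S2] the approximants are built from resolvents, which is where the resolvent hypotheses enter. We build them from short pieces of solutions of an auxiliary evolution equation, joined by a Vitali covering. The auxiliary equation is (1.1) with $\varepsilon=1$ in the general case and a heat equation in the case of forms. The results are qualitative and give no rate of convergence.

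Section 2 contains the preliminaries, Section 3 treats general operators, and Section 4 treats forms. We write $U(t):=U(t,0)$ and denote the norm of $L^p(I,X)$ by $\|\cdot\|_p$. Scalar products are conjugate-linear in the first argument.

## 2 Some preliminaries

### 2.1 Evolution systems and sections

A *propagator* is a strongly continuous family of bounded operators $U(t,s)$, $0\le s\le t\le1$, with $U(t,t)=1$ and $U(t,s)U(s,r)=U(t,r)$. It is an *evolution system for $A$ on $D(A(t))$* if, for all $s<1$ and $y\in D(A(s))$, the map $t\mapsto U(t,s)y$ is a classical solution of $u'=A(t)u$ on $[s,1]$. Here classical means continuously differentiable, with $u(t)\in D(A(t))$ and the equation valid for every $t$.

A *section* of a family $A$ of linear operators on a compact interval $J$ is a function $\varphi\in W^{1,1}(J,X)$ with $\varphi(t)\in D(A(t))$ for almost every $t$ and $A\varphi\in L^1(J,X)$. It is *strict* if $\varphi(t)\in D(A(t))$ for every $t$.

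We say that $A$ *has enough (strict) sections* if, for almost every $s\in[0,1)$ and every $y\in D(A(s))$, there is a (strict) section $\varphi$ on $[s,1]$ with

$$\varphi(s)=y,\qquad \int_s^{s+h}\|A(t)\varphi(t)-A(s)y\|\,dt=o(h)\quad(h\searrow0). \tag{2.1}$$

**Lemma 2.1.** *Suppose $U$ is an evolution system for $A$ on $D(A(t))$. Then $A$ has enough strict sections, and every strict section $\varphi$ on $[s,t]$ satisfies*

$$\varphi(t)-U(t,s)\varphi(s)=\int_s^tU(t,r)\big(\varphi'(r)-A(r)\varphi(r)\big)\,dr. \tag{2.2}$$

*Proof.* For $\varphi=U(\cdot,s)y$ the function $A\varphi=\varphi'$ is continuous. This gives (2.1).

Now let $\varphi$ be any strict section. Put $F(r):=U(t,r)\varphi(r)$ and $M:=\sup\|U\|$. For $h>0$,

$$F(r+h)-F(r)=U(t,r+h)\Big[\big(\varphi(r+h)-\varphi(r)\big)-\big(U(r+h,r)-1\big)\varphi(r)\Big].$$

So the integrand in (2.2) is the right derivative of $F$ almost everywhere. It remains to show that $F$ is absolutely continuous.

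Let $\ell\in X^*$ with $\|\ell\|\le1$, and put $g(r):=\operatorname{Re}\ell(F(r))-M\int_s^r\|\varphi'\|$. The same identity bounds the upper right Dini derivative of $g$:
$$D^+g(r)\le M\|A(r)\varphi(r)\|<\infty\qquad\text{for every }r\in[s,t).$$
If $k$ is a lower semicontinuous integrable majorant of $M\|A\varphi\|$, then the continuous function $g-\int_s^\cdot k$ has $D^+\le0$ everywhere and is therefore nonincreasing. By the Vitali–Carathéodory theorem, $k$ can be chosen arbitrarily close to $M\|A\varphi\|$ in $L^1$. Hence $\|F(r_2)-F(r_1)\|\le M\int_{r_1}^{r_2}(\|\varphi'\|+\|A\varphi\|)$. ∎

The next lemma takes the place of the resolvent estimates. It does not require the operators to be closed.

**Lemma 2.2.** *Suppose $A$ has enough (strict) sections and $\lambda\in L^1(I,\mathbb C)$. Let $f\in L^1(I,X)$ satisfy $f(t)\in\overline{\operatorname{ran}}(A(t)-\lambda(t))$ almost everywhere. Then for every $\eta>0$ there is a (strict) section $\varphi$ on $I$ with*

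$$\varphi(0)=0,\qquad\|f-(A-\lambda)\varphi\|_1\le\eta.$$

*Proof.* Almost every $s\in(0,1)$ is a Lebesgue point of $f$ and $\lambda$ at which the range condition holds and (2.1) is available. For such $s$, choose $y\in D(A(s))$ with $\|f(s)-(A(s)-\lambda(s))y\|<\eta/2$, and a section $\varphi_s$ as in (2.1). For all sufficiently small $h$,

$$\int_s^{s+h}\|f-(A-\lambda)\varphi_s\|\le\eta h/2 .$$

These intervals $[s,s+h]$ form a Vitali cover of almost all of $I$. So there are finitely many disjoint ones, $J_i=[s_i,s_i+h_i]$, outside which the integral of $\|f\|$ is less than $\eta/2$. Choose smooth functions $0\le\chi_i\le1$ with compact support in the interior of $J_i$ such that $\int(1-\sum\chi_i)\|f\|\le\eta/2$. Then $\varphi:=\sum\chi_i\varphi_{s_i}$ has the required properties, because

$$f-(A-\lambda)\varphi=\Big(1-\sum\chi_i\Big)f+\sum\chi_i\big(f-(A-\lambda)\varphi_{s_i}\big).\qquad∎$$

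### 2.2 Spectral projections and adiabatic evolutions

We use the terminology of [S1, S2]. A bounded projection $P$ is *weakly associated with $A$ and $\lambda$* if $PA\subset AP$, $PX\subset D(A)$, the part of $A-\lambda$ in $PX$ is nilpotent, and its part in $(1-P)X$ is injective with dense range. In that case

$$\ker(A-\lambda)\subset PX,\qquad(1-P)X\subset\overline{\operatorname{ran}}(A-\lambda). \tag{2.3}$$

For skew-adjoint $A$, this $P$ is the orthogonal projection onto $\ker(A-\lambda)$.

We write $P\in W^{1,1}_*$ if $P(t)x=P(0)x+\int_0^tP'(s)x\,ds$ for all $x$, where $P'$ is strongly measurable and its norm has an integrable majorant. This class contains the strongly continuously differentiable maps. Its members are absolutely continuous in norm and obey the product rule [S1, Section 2.1]. Operator identities involving derivatives are meant to hold almost everywhere after application to any strongly measurable function.

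For projections $P\in W^{1,1}_*$, put $K:=[P',P]$. Differentiating $P^2=P$ gives

$$PKP=0,\qquad K=P'(2P-1),\qquad[K,P]=P'. \tag{2.4}$$

Kato's intertwiner $W$ is the solution of $W'=KW$, $W(0)=1$, given by the Dyson series. It is invertible with $W^{\pm1}\in W^{1,1}_*$, and (2.4) gives $W(t)P(0)=P(t)W(t)$. It is unitary if the $P(t)$ are orthogonal projections.

Given propagators $U_\varepsilon$, we define the adiabatic evolution $V_\varepsilon$ as the unique strongly continuous solution of

$$V_\varepsilon(t)=U_\varepsilon(t)+\int_0^tU_\varepsilon(t,s)K(s)V_\varepsilon(s)\,ds. \tag{2.5}$$

This solution always exists. If $U_\varepsilon$ is the evolution system for $\frac1\varepsilon A$, then by (2.2) it agrees with the evolution system for $\frac1\varepsilon A+K$ whenever the latter exists.

**Lemma 2.3.** *Suppose the propagators $U_\varepsilon$ are uniformly bounded and*

$$D_\varepsilon(t):=P(t)U_\varepsilon(t)-U_\varepsilon(t)P(0)=\int_0^tU_\varepsilon(t,s)P'(s)U_\varepsilon(s)\,ds. \tag{2.6}$$

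*Then $\sup_t\|U_\varepsilon(t)-V_\varepsilon(t)\|\le C\sup_t\|D_\varepsilon(t)\|$, with $C$ independent of $\varepsilon$.*

*Proof.* By (2.4) and (2.6),
$$\int_0^tU_\varepsilon(t,s)K(s)U_\varepsilon(s)\,ds=D_\varepsilon(t)(2P(0)-1)+2\int_0^tU_\varepsilon(t,s)P'(s)D_\varepsilon(s)\,ds.$$
Write $V_\varepsilon=U_\varepsilon+(V_\varepsilon-U_\varepsilon)$ under the integral in (2.5) and apply Gronwall's inequality. ∎

## 3 An adiabatic theorem for general linear operators

### 3.1 The theorem without spectral gap condition

The first condition below is Condition 3.1 of [S2].

**Condition 3.1.** The $A(t)$ are densely defined and closed. For every $\varepsilon>0$ there is an evolution system $U_\varepsilon$ for $\frac1\varepsilon A$ on $D(A(t))$, and $\|U_\varepsilon(t,s)\|\le M$ with $M$ independent of $\varepsilon,s,t$.

**Condition 3.2.** The function $\lambda$ is integrable, and $P\in W^{1,1}_*$ is a family of nonzero projections. For almost every $t$, $P(t)$ is weakly associated with $A(t)$ and $\lambda(t)$. For every $t$, $P(t)X\subset D(A(t))$. Finally, $AP\in L^1(I,L(X))$.

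The last requirement is automatic in the weakly semisimple case $AP=\lambda P$.

Let $V_{0\varepsilon}$ be the propagator generated by the bounded operators $\frac1\varepsilon AP+K$. Put

$$X_0:=P(0)X,\qquad B:=P(0)W^{-1}APW|_{X_0},\qquad e_\varepsilon(t,s):=\exp\Big(\frac1\varepsilon\int_s^t\lambda\Big).$$

Let $v_\varepsilon$ be the propagator generated by $\frac1\varepsilon B$ on $X_0$. For almost every $t$, the operator $B(t)-\lambda(t)$ is nilpotent and $A(t)W(t)=W(t)B(t)$ on $X_0$. Hence

$$V_{0\varepsilon}(t)y=W(t)v_\varepsilon(t,0)y\in P(t)X\qquad(y\in X_0). \tag{3.1}$$

The following dichotomy disposes of the nilpotent parts.

**Lemma 3.3.** *Under Conditions 3.1 and 3.2, the $v_\varepsilon(t,s)$ are uniformly bounded. If $\operatorname{Re}\lambda=0$ almost everywhere on $[s,t]$, then $v_\varepsilon(t,s)=e_\varepsilon(t,s)$. Otherwise $\|v_\varepsilon(t,s)\|\to0$ as $\varepsilon\searrow0$.*

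*Proof.* For $y\in X_0$, the function $\varphi=Wv_\varepsilon(\cdot,s)y$ is a strict section with $\varphi'-\frac1\varepsilon A\varphi=K\varphi$. So (2.2) and Gronwall's inequality give a uniform bound $\|v_\varepsilon(t,s)\|\le M'$.

Let $r\in(0,1)$ be a Lebesgue point of $B$ and let $\tau>0$. Variation of constants gives

$$\|v_\varepsilon(r+\varepsilon\tau,r)-e^{\tau B(r)}\|\le\frac{M'e^{\tau\|B(r)\|}}{\varepsilon}\int_r^{r+\varepsilon\tau}\|B(q)-B(r)\|\,dq\longrightarrow0 .$$

Thus $\|e^{\tau B(r)}\|\le M'$ for all $\tau>0$. Since $B(r)-\lambda(r)$ is nilpotent, for almost every $r$ one of two things happens: either $\operatorname{Re}\lambda(r)=0$ and $B(r)=\lambda(r)$, or $\operatorname{Re}\lambda(r)<0$ and $\|e^{\tau B(r)}\|\to0$ as $\tau\to\infty$.

This proves the assertion when $\operatorname{Re}\lambda=0$ almost everywhere on $[s,t]$. Otherwise there is a Lebesgue point $r\in(s,t)$ of the second kind. Factorizing $v_\varepsilon(t,s)$ at $r$ and $r+\varepsilon\tau$ gives $\limsup_\varepsilon\|v_\varepsilon(t,s)\|\le M'^2\|e^{\tau B(r)}\|$. Now let $\tau\to\infty$. ∎

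**Theorem 3.4.** *Suppose Conditions 3.1 and 3.2 hold.*

*(i) For every $x\in X$,*
$$\sup_{t\in I}\|(U_\varepsilon(t)-V_{0\varepsilon}(t))P(0)x\|\longrightarrow0\qquad(\varepsilon\searrow0).$$
*If $\operatorname{rk}P(0)<\infty$, the convergence holds in operator norm.*

*(ii) If $\operatorname{rk}P(0)<\infty$, $X$ is reflexive, and the dual family $A^*$ has enough sections, then*
$$\sup_{t\in I}\|U_\varepsilon(t)-V_\varepsilon(t)\|\longrightarrow0\qquad(\varepsilon\searrow0).$$

*Proof.* (i) Let $y\in X_0$. By (2.2) and (3.1),

$$V_{0\varepsilon}(t)y-U_\varepsilon(t)y=\int_0^tU_\varepsilon(t,s)K(s)W(s)v_\varepsilon(s,0)y\,ds.$$

Let $t_*\in I$ be maximal such that $\operatorname{Re}\lambda=0$ almost everywhere on $[0,t_*]$. By Lemma 3.3 and dominated convergence, the contribution of $s>t_*$ tends to zero uniformly in $t$. With $b:=\min(t,t_*)$ and $f:=KWy$, the remaining contribution is

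$$\int_0^bU_\varepsilon(t,s)e_\varepsilon(s,0)f(s)\,ds. \tag{3.2}$$

By (2.3) and (2.4), $f(s)\in\overline{\operatorname{ran}}(A(s)-\lambda(s))$ almost everywhere. By Lemma 2.1 applied to $U_1$, the family $A$ has enough strict sections. Given $\eta>0$, let $\varphi$ be the strict section provided by Lemma 2.2. It does not depend on $\varepsilon$.

Apply (2.2) to $e_\varepsilon(\cdot,0)\varphi$ on $[0,b]$ and multiply by $\varepsilon U_\varepsilon(t,b)$. This gives

$$\int_0^bU_\varepsilon(t,s)e_\varepsilon(s,0)\big((A-\lambda)\varphi\big)(s)\,ds=\varepsilon\int_0^bU_\varepsilon(t,s)e_\varepsilon(s,0)\varphi'(s)\,ds-\varepsilon U_\varepsilon(t,b)e_\varepsilon(b,0)\varphi(b).$$

Since $|e_\varepsilon(s,0)|=1$ on $[0,b]$, the norm of (3.2) is at most $M\eta+2M\varepsilon\|\varphi'\|_1$. Let $\varepsilon\searrow0$ and then $\eta\searrow0$. In the finite rank case, apply this to a basis of $X_0$.

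(ii) Choose a basis $(y_j)$ of $X_0$ and write
$$W(s)^{-1}P(s)x=\sum_j\langle\psi_j(s),x\rangle y_j,$$
where the brackets denote the bilinear duality. The $\psi_j$ are absolutely continuous in norm, so they belong to $W^{1,1}(I,X^*)$ by reflexivity. Differentiating $\langle\psi_j,Wy_k\rangle=\delta_{jk}$ and using $PKP=0$ shows that $\psi_j'(s)$ annihilates $P(s)X$. By (2.3) and reflexivity, for almost every $s$,

$$\psi_j'(s)\in\ker(A(s)-\lambda(s))^\perp=\overline{\operatorname{ran}}(A(s)^*-\lambda(s)). \tag{3.3}$$

Let $x\in D(A(0))$ and $u:=U_\varepsilon(\cdot)x$. Then $w:=W^{-1}Pu$ solves $w'=\frac1\varepsilon Bw+\sum_j\langle\psi_j',u\rangle y_j$. By density of $D(A(0))$,

$$W(t)^{-1}P(t)U_\varepsilon(t)=v_\varepsilon(t,0)P(0)+F_\varepsilon(t),\qquad F_\varepsilon(t)x:=\sum_j\int_0^t\langle\psi_j'(s),U_\varepsilon(s)x\rangle\,v_\varepsilon(t,s)y_j\,ds.$$

Fix $t$, and let $s_*\in[0,t]$ be minimal such that $\operatorname{Re}\lambda=0$ almost everywhere on $[s_*,t]$. By Lemma 3.3, the contribution of $s<s_*$ to $F_\varepsilon(t)$ tends to zero in norm, and $v_\varepsilon(t,s)=e_\varepsilon(t,s)$ for $s\ge s_*$. For any section $\psi$ of $A^*$,

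$$e_\varepsilon(t,s)\langle(A^*-\lambda)\psi,u\rangle=\varepsilon\frac d{ds}\big(e_\varepsilon(t,s)\langle\psi,u\rangle\big)-\varepsilon e_\varepsilon(t,s)\langle\psi',u\rangle .$$

The integral of this expression over $[s_*,t]$ is bounded by $C_\psi\varepsilon\|x\|$. By (3.3) and Lemma 2.2, each $\psi_j'$ is an $L^1$-limit of functions $(A^*-\lambda)\psi$. Hence $\|F_\varepsilon(t)\|\to0$ for each $t$.

For $r\le t$ we have
$$\|F_\varepsilon(t)\|\le M'\|F_\varepsilon(r)\|+C\sum_j\int_r^t\|\psi_j'\|.$$
Taking $r$ from a fine finite grid shows that the convergence is uniform in $t$.

Thus $P(t)U_\varepsilon(t)(1-P(0))\to0$ in norm, uniformly in $t$. Together with (i), this gives $\sup_t\|D_\varepsilon(t)\|\to0$. Identity (2.6) follows from (2.2) applied to the strict section $Pu$, so Lemma 2.3 completes the proof. ∎

Theorem 3.4 contains both parts of [S2, Theorem 3.4]. The hypotheses there imply Condition 3.2, since the proof given there shows that $AP$ is strongly continuously differentiable.

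They also provide a continuous curve $z(t)$ for which $R(t):=(z(t)-A(t))^{-1}$ is Lipschitz continuous in norm. For reflexive $X$, the functions
$$\psi(t):=R(t)^*(z(s)-A(s)^*)\ell,\qquad\ell\in D(A(s)^*),$$
then show that $A^*$ has enough sections. Absolute continuity of $R$ along one such curve would suffice. For skew-adjoint $A(t)$, the assumption on $A^*$ already follows from Condition 3.1.

### 3.2 On the regularity of the projections

**Example 3.5.** Let $\kappa$ be the Cantor function. Let $P(t)$ be the orthogonal projection of $\mathbb C^2$ onto the span of $(\cos\frac\pi2\kappa(t),\sin\frac\pi2\kappa(t))$. Then $P$ is Hölder continuous and of bounded variation.

Fix a smooth function $b$ of integral $1$ that is positive on $(0,1)$ and zero elsewhere. On each of the $2^{k-1}$ complementary intervals $(r,r+3^{-k})$ of the Cantor set, put
$$A(t):=-2\pi i\,2^{-k^2}3^k\,b\big(3^k(t-r)\big)\,(1-P(t)).$$
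Put $A(t):=0$ on the Cantor set. Since $P$ is constant on each of these intervals, $A$ is the sum of a series converging in every $C^l$ norm. So $A$ is smooth and skew-adjoint, and $P(t)$ projects onto $\ker A(t)$ for almost every $t$.

For $\varepsilon=2^{-n^2}$, the evolution across each interval with $k\le n$ is the identity. Therefore
$$\|U_\varepsilon(1)-1\|\le\pi\sum_{k>n}2^{k+n^2-k^2}\longrightarrow0.$$
Since $P(1)P(0)=0$, the convergence (1.2) fails.

## 4 Adiabatic theorems for operators defined by symmetric sesquilinear forms

### 4.1 Some notation and preliminaries

Let $H^+\subset H\subset H^-$ be Hilbert spaces with dense continuous embeddings, where $H^-$ is the antidual of $H^+$. A *modulus* is a nonzero, continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

**Condition 4.1.** The $a(t)$ are symmetric sesquilinear forms on $H^+$. There are constants $c,m>0$, a modulus $\omega$ and an integrable function $\rho\ge1$ such that, for $s\le t$ and $x,y\in H^+$,

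$$c^{-1}\|x\|_+^2\le a(t)(x,x)+m\|x\|^2\le c\|x\|_+^2,$$
$$|a(t)(x,y)-a(s)(x,y)|\le c\,\omega\Big(\int_s^t\rho\Big)\|x\|_+\|y\|_+ .$$

Finally, $A(t)=-iA_{a(t)}$, where $A_{a(t)}$ is the self-adjoint operator associated with $a(t)$.

Condition 4.1 and (1.3) hold for absolutely continuous forms, with $\omega(h)=h$, and for Hölder continuous forms of exponent greater than $1/2$. If $\omega(h)=h^{1/2}|\log h|^{-\gamma}$ near zero, then (1.3) means $\gamma>1/2$.

We write $T(t):=A_{a(t)}+m$, and use the same symbol for its extension $H^+\to H^-$. We need the following classical facts [DL, Chapter XVIII].

- The space $\mathcal W(J):=L^2(J,H^+)\cap W^{1,2}(J,H^-)$ embeds continuously into $C(J,H)$, and $C^1(J,H^+)$ is dense in it.
- (Lions' theorem.) For $y,z\in H$, the problem $\varphi'+T(t)\varphi=z$, $\varphi(s)=y$, has a unique solution in $\mathcal W([s,1])$.

A strongly measurable $H^-$-valued function with values in $H$ or $H^+$ is strongly measurable in that space. Indeed, it is there the pointwise limit of its images under $n(n+T(0))^{-1}$.

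A *form solution* of (1.1) is a function $u\in\mathcal W(I)$ with $i\varepsilon u'=a(t)(\cdot,u)$ in $H^-$. Form solutions have constant norm in $H$, so they are determined by their initial values.

Kisyński's existence theorems [Ki] require differentiable forms and do not apply under Condition 4.1. We therefore also use a weaker notion. For any skew-adjoint family $A$, put $L_\varepsilon\varphi:=\varphi'-\frac1\varepsilon A\varphi$. A *weak solution* with initial value $x$ is a function $u\in L^\infty(I,H)$ with $\|u\|_\infty\le\|x\|$ such that, for every section $\varphi$ on $I$,

$$\langle\varphi(t),u(t)\rangle=\langle\varphi(0),x\rangle+\int_0^t\langle L_\varepsilon\varphi,u\rangle\qquad\text{for almost every }t. \tag{4.1}$$

We denote the set of these solutions by $\mathcal S_\varepsilon(x)$.

**Lemma 4.2.** *For every skew-adjoint family $A$, every $x\in H$ and every $\varepsilon>0$, the set $\mathcal S_\varepsilon(x)$ is nonempty. Classical solutions are weak solutions. Under Condition 4.1, so are form solutions.*

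*Proof.* Existence follows from the standard duality argument. A section satisfies $(\|\varphi\|^2)'=2\operatorname{Re}\langle\varphi,L_\varepsilon\varphi\rangle$. Hence $\|\varphi(0)\|\le\|L_\varepsilon\varphi\|_1$ if $\varphi(1)=0$. By the Hahn–Banach theorem there is $u\in L^\infty(I,H)$ with $\|u\|_\infty\le\|x\|$ and
$$\int_0^1\langle L_\varepsilon\varphi,u\rangle=-\langle\varphi(0),x\rangle$$
for all such $\varphi$. Applying this to $\chi\varphi$, with $\varphi$ any section and $\chi$ any smooth function vanishing at $1$, gives (4.1).

For classical solutions, (4.1) is the product rule. Under Condition 4.1, every section lies in $L^2(I,H^+)$, because $\|\varphi\|_+^2\le c\|\varphi\|\|T\varphi\|$. So the product rule for $\langle\varphi,u\rangle$ extends by density from $u\in C^1(I,H^+)$ to $u\in\mathcal W(I)$. This gives (4.1) for form solutions. ∎

The proof of the next lemma borrows two tools from parabolic maximal regularity: the frozen-coefficient representation, as used in [HO], and quadratic estimates, as used in [AO].

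**Lemma 4.3.** *If Condition 4.1 and (1.3) hold, then $A$ has enough sections.*

*Proof.* It suffices to prove this for $T$. Assume first that $\rho=1$. Fix any $s<1$ and $y\in D(T(s))$, and put $z:=T(s)y$. Let $\varphi\in\mathcal W([s,1])$ solve
$$\varphi'+T(t)\varphi=z,\qquad\varphi(s)=y.$$
The difference $\varphi-y$ has initial value zero and solves the same equation with right-hand side $(T(s)-T(t))y$, which is bounded in $H^-$. The energy estimate therefore gives

$$\int_s^{s+h}\|\varphi(r)\|_+^2\,dr\le Ch. \tag{4.2}$$

Here and below, $C$ may depend on $y$.

Fix $t>s$, abbreviate $T:=T(t)$, and let $w\in D(T^2)$. Integrating the derivative of $r\mapsto\langle Te^{-(t-r)T}w,\varphi(r)-T^{-1}z\rangle$ over $[s,t]$ gives

$$\begin{aligned}\langle Tw,\varphi(t)\rangle-\langle w,z\rangle={}&(a(t)-a(s))\big(e^{-(t-s)T}w,y\big)\\&+\int_s^t(a(t)-a(r))\big(Te^{-(t-r)T}w,\varphi(r)\big)\,dr.\end{aligned} \tag{4.3}$$

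By the spectral theorem,
$$\|T^{1/2}e^{-\tau T}w\|\le\tau^{-1/2}\|w\|,\qquad\int_0^\infty\tau^2\|T^{3/2}e^{-\tau T}w\|^2\,d\tau=\tfrac14\|w\|^2 .$$
By the Cauchy–Schwarz inequality, (4.3) is thus bounded in modulus by $Cq(t)\|w\|$, where

$$q(t)^2:=\frac{\omega(t-s)^2}{t-s}+\int_s^t\frac{\omega(t-r)^2}{(t-r)^2}\|\varphi(r)\|_+^2\,dr.$$

Since $D(T^2)$ is a core for the self-adjoint operator $T$, finiteness of $q(t)$ implies
$$\varphi(t)\in D(T(t)),\qquad\|T(t)\varphi(t)-z\|\le Cq(t).$$
By Fubini's theorem, (4.2) and (1.3),

$$\int_s^{s+h}q(t)^2\,dt\le Ch\int_0^h\frac{\omega(r)^2}{r^2}\,dr=o(h),$$

and the integral is finite for $h=1-s$. So $T\varphi$ and $\varphi'=z-T\varphi$ belong to $L^2([s,1],H)$. Hence $\varphi$ is a section, and (2.1) follows from the Cauchy–Schwarz inequality.

For general $\rho$, put $\sigma(t):=\int_0^t\rho$ and apply the above to $a\circ\sigma^{-1}$ on $[0,\sigma(1)]$. Composing the resulting sections with $\sigma$ gives sections of $T$, because $\sigma$ is increasing and absolutely continuous with $dt\le d\sigma$. The integral in (2.1) is then $o(\sigma(s+h)-\sigma(s))$. This is $o(h)$ wherever $\sigma$ is differentiable. ∎

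### 4.2 Adiabatic theorems without spectral gap condition

**Theorem 4.4.** *Suppose Condition 4.1 and (1.3) hold or, more generally, that $A$ is a skew-adjoint family with enough sections. Let $\lambda\in L^1(I,i\mathbb R)$. Let $P\in W^{1,1}_*$ be orthogonal projections with $P(t)H=\ker(A(t)-\lambda(t))$ for almost every $t$.*

*(i) For every $x\in P(0)H$,*
$$\sup_{u\in\mathcal S_\varepsilon(x)}\|u-V_{0\varepsilon}(\cdot)x\|_\infty\longrightarrow0\qquad(\varepsilon\searrow0).$$

*(ii) If $\operatorname{rk}P(0)<\infty$, then*
$$\sup_{x\in H,\ \|x\|\le1}\ \sup_{u\in\mathcal S_\varepsilon(x)}\|Pu-V_{0\varepsilon}(\cdot)P(0)x\|_\infty\longrightarrow0\qquad(\varepsilon\searrow0).$$

*Here $V_{0\varepsilon}(t)P(0)=e_\varepsilon(t,0)W(t)P(0)$.*

*Proof.* By Lemma 4.3 or by assumption, $A$ has enough sections. Let $y\in P(0)H$ and $\eta>0$. The function $f:=KWy$ takes values in $(1-P)H=\overline{\operatorname{ran}}(A-\lambda)$ almost everywhere. Choose $\varphi$ by Lemma 2.2.

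The section $\Phi:=e_\varepsilon(\cdot,0)(Wy+\varepsilon\varphi)$ satisfies $\Phi(0)=y$ and
$$L_\varepsilon\Phi=e_\varepsilon(\cdot,0)\big(f-(A-\lambda)\varphi+\varepsilon\varphi'\big).$$
For every $x\in H$ and $u\in\mathcal S_\varepsilon(x)$, (4.1) therefore gives

$$|\langle V_{0\varepsilon}(t)y,u(t)\rangle-\langle y,x\rangle|\le(\eta+2\varepsilon\|\varphi'\|_1)\|x\|\qquad\text{for almost every }t. \tag{4.4}$$

For (i), take $y=x$ and use
$$\|u(t)-V_{0\varepsilon}(t)x\|^2\le2\|x\|^2-2\operatorname{Re}\langle V_{0\varepsilon}(t)x,u(t)\rangle.$$
For (ii), let $y$ run through an orthonormal basis of $P(0)H$. The vectors $V_{0\varepsilon}(t)y$ form an orthonormal basis of $P(t)H$, and (4.4) bounds the coordinates of $P(t)u(t)-V_{0\varepsilon}(t)P(0)x$ in that basis. In both cases let $\varepsilon\searrow0$ and then $\eta\searrow0$. ∎

When a unitary propagator is available, $P(t)$ need not belong to an eigenvalue. Let $\mathcal K$ denote the space of compact operators on $H$.

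**Theorem 4.5.** *Suppose the $A(t)$ are skew-adjoint and the $U_\varepsilon$ are unitary propagators satisfying one of the following:*

*(a) $U_\varepsilon$ is an evolution system for $\frac1\varepsilon A$ on $D(A(t))$;*

*(b) Condition 4.1 and (1.3) hold, and $U_\varepsilon(\cdot)x$ is a form solution for every $x\in H^+$.*

*Let $P\in W^{1,1}_*$ be orthogonal projections with $P'\in L^1(I,\mathcal K)$. Suppose that, for almost every $t$, $P(t)$ is the spectral projection of $A(t)$ for some Borel set. Then*

$$\sup_{t\in I}\|P(t)U_\varepsilon(t)-U_\varepsilon(t)P(0)\|\longrightarrow0,\qquad\sup_{t\in I}\|U_\varepsilon(t)-V_\varepsilon(t)\|\longrightarrow0\qquad(\varepsilon\searrow0).$$

*Proof.* We first check (2.6). For classical solutions $u,v$ we have $\langle u,Pv\rangle'=\langle u,P'v\rangle$ almost everywhere, since $P$ commutes with $A$. In case (b), $P(t)$ commutes with $T(t)^{1/2}$ and is therefore essentially bounded in $L(H^+)$. So the product rule for $\langle u,Pv\rangle$ extends by density to $u,v\in\mathcal W(I)$. As $a(u,Pv)=a(Pu,v)$, the same identity holds for form solutions. This gives (2.6). By Lemma 2.3, it remains to show that $\int_0^tU_\varepsilon^*P'U_\varepsilon\to0$ in norm, uniformly in $t$.

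Let $\mathcal A(t)$ be the commutator with $A(t)$, regarded as an operator in $\mathcal K$. Its domain is the span of the operators $|x\rangle\langle y|$ with $x,y\in D(A(t))$, and
$$\mathcal A(t)|x\rangle\langle y|=|A(t)x\rangle\langle y|+|x\rangle\langle A(t)y|.$$
Suppose a trace class operator $Z$ annihilates $\operatorname{ran}\mathcal A(t)$. Then $\langle y,ZA(t)x\rangle+\langle A(t)y,Zx\rangle=0$ for all such $x,y$, that is, $ZA(t)\subset A(t)Z$. Hence $Z$ commutes with $P(t)$, and
$$\operatorname{tr}(ZP'(t))=\operatorname{tr}(Z[K(t),P(t)])=0.$$
By the Hahn–Banach theorem, $P'(t)\in\overline{\operatorname{ran}}\,\mathcal A(t)$ for almost every $t$.

By Lemma 2.1 or Lemma 4.3, $A$ has enough sections. Sums of products $|\varphi\rangle\langle\psi|$ of these sections show that $\mathcal A$ has enough sections. Lemma 2.2 now gives a section $S$ of $\mathcal A$ with $S(0)=0$ and $\|P'-\mathcal AS\|_1\le\eta$. By its construction, after inserting a cutoff in the second factor of each product, $S$ is a finite sum of terms $|\varphi\rangle\langle\psi|$ with $\varphi,\psi$ sections of $A$ on $I$.

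Lemma 4.2 and (4.1) give $(U_\varepsilon^*\varphi)'=U_\varepsilon^*L_\varepsilon\varphi$. Therefore $(U_\varepsilon^*SU_\varepsilon)'=U_\varepsilon^*(S'-\frac1\varepsilon\mathcal AS)U_\varepsilon$, and

$$\Big\|\int_0^tU_\varepsilon^*P'U_\varepsilon\Big\|\le\eta+2\varepsilon\|S'\|_1 .$$

Let $\varepsilon\searrow0$ and then $\eta\searrow0$. ∎

If $P$ has finite rank, the assumption $P'\in L^1(I,\mathcal K)$ is automatic, since $P=\sum_j|Wy_j\rangle\langle Wy_j|$ for an orthonormal basis $(y_j)$ of $P(0)H$. The $C^2$ forms of [S2] satisfy (a) by Kisyński's theorem [S2, Theorem 4.2]. So Theorems 4.4 and 4.5 contain all three convergence statements of [S2, Theorem 4.9]. With $V_\varepsilon$ defined by (2.5), the last of those statements no longer needs three derivatives of $P$.

### 4.3 Optimality of the regularity condition

We now show that (1.3) cannot be weakened. In the example, an excited level is coupled to high-energy modes that rotate at lacunary frequencies. Along a sequence $\varepsilon_n\to0$, this coupling shifts the excited level into resonance with the ground state.

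Resonant driving is a known obstruction to the adiabatic approximation; see, for instance, [O]. Here it has to be produced by one family $a(t)$ that is independent of $\varepsilon$ and has a prescribed modulus. The exponent $1/2$ is also critical for parabolic maximal regularity [F, N], and growing blocks of lacunary modes are used for that problem in [N].

**Lemma 4.6.** *If the modulus $\omega$ violates (1.3), there are $p_k\in[0,1]$, $k\ge1$, with $\sum p_k=\infty$ and*

$$\sum_kp_k2^{-k}\min(1,2^kh)^2\le24\,\omega(h)^2\qquad(0<h\le1). \tag{4.5}$$

*Proof.* Put $b_k:=\min(1,2^k\omega(2^{-k})^2)$. Then $\sum b_k=\infty$. Monotonicity and concavity give $1/2\le b_{k+1}/b_k\le2$. With $q:=3/4$, let
$$S:=\{k:\ b_lq^{|l-k|}\le b_k\text{ for all }l\}.$$
Set $p_k:=b_k$ for $k\in S$ and $p_k:=0$ otherwise.

For each $j$, any $k$ maximizing $b_kq^{|k-j|}$ belongs to $S$, by the triangle inequality, and satisfies $b_j\le b_kq^{|k-j|}$. Summing over $j$ gives $\sum b_j\le7\sum p_k$. So $\sum p_k=\infty$.

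Given $j$, let $l$ be the least element of $S$ with $l\ge j$. Then
$$\sum_{k\ge j}p_k2^{j-k}\le2^{j-l}b_l\sum_{i\ge0}(2q)^{-i}\le3b_j.$$
The same argument applies on the side $k\le j$. Hence $\sum_kp_k2^{-|k-j|}\le6b_j$. For $2^{-j}\le h\le2^{1-j}$, the left-hand side of (4.5) is therefore at most
$$4\cdot2^{-j}\sum_kp_k2^{-|k-j|}\le24\,\omega(h)^2.\qquad∎$$

**Theorem 4.7.** *Suppose the modulus $\omega$ violates (1.3), and let $0<\delta<1$. Then there are forms $a(t)$ satisfying Condition 4.1 with this $\omega$ and with $\rho=1$ that have the following properties.*

*(i) The spectrum of $A_{a(t)}$ is independent of $t$ and contained in $\{0\}\cup[1/3,\infty)$. Zero is a simple eigenvalue, and its eigenprojection $P(t)$ is real-analytic in $t$.*

*(ii) For every $\varepsilon>0$ there is a unitary propagator $U_\varepsilon$ leaving $H^+$ invariant. For $x\in H^+$, the function $U_\varepsilon(\cdot)x$ lies in $C(I,H^+)\cap C^1(I,H^-)$ and is the unique form solution with initial value $x$.*

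*(iii) For $\varepsilon_n:=4^{-n}$,*
$$\limsup_{n\to\infty}\|P(1)U_{\varepsilon_n}(1)P(0)\|\le\delta.$$

*In particular, (1.2) fails.*

*Proof.* **Step 1: the parameters.** Take $p_k$ from Lemma 4.6 and put $\nu_k:=2^k$. Choose integers $4=N_0<N_1<\cdots$ with $N_n\ge4(n+1)$ such that the blocks $G_n:=\{k:N_{n-1}<k\le N_n\}$ satisfy
$$\delta^2\varepsilon_n\sum_{k\in G_n}p_k\ge n.$$
From now on, $k$ ranges over the integers $k\ge5$.

For $k\in G_n$, put $E_k:=\varepsilon_n\nu_k+n$. Since $k>4n$, we have $\varepsilon_n\nu_k\le E_k\le2\varepsilon_n\nu_k$. Consequently,

$$E_k\ge4\varepsilon_n\nu_k\quad(k\le N_{n-1}),\qquad E_k\le\tfrac12\varepsilon_n\nu_k\quad(k>N_n). \tag{4.6}$$

For $k\in G_n$, put $\beta_k:=(\tau_np_k/\nu_k)^{1/2}$. The numbers $\tau_n\in(0,\delta^2]$ are chosen recursively so that

$$\sum_{k\le N_n}\beta_k^2\,\frac{\varepsilon_n\nu_k}{E_k-\varepsilon_n\nu_k}=1. \tag{4.7}$$

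This is possible. By (4.6) and $\beta_k^2\le2^{-k}$, the earlier blocks contribute a number in $[0,1)$, while $G_n$ contributes $\tau_n\varepsilon_nn^{-1}\sum_{G_n}p_k$. Note that $\sum\beta_k^2\le\delta^2/16$.

**Step 2: the forms.** Let $H$ be the space of square-summable sequences $x=(x_0,x_1,x_5,x_6,\dots)$. Define $H^+$ and a form $a_0$ on it by

$$\|x\|_+^2:=|x_0|^2+|x_1|^2+\sum_kE_k|x_k|^2,\qquad a_0(x,x):=|x_1|^2+\sum_k\big|\sqrt{E_k}\,x_k-\beta_kx_1\big|^2 .$$

Then
$$\tfrac13\big(\|x\|_+^2-|x_0|^2\big)\le a_0(x,x)\le3\big(\|x\|_+^2-|x_0|^2\big).$$

Put $\theta:=\pi/2$. Let $Q(t)$ rotate $(x_0,x_1)$ through the angle $\theta t$ and multiply each $x_k$ by $e^{-i\nu_kt}$. This is a strongly continuous unitary group on both $H$ and $H^+$. Set
$$a(t)(x,y):=a_0(Q(t)^*x,Q(t)^*y).$$
The first inequality of Condition 4.1 and assertion (i) follow, with $P(t)$ projecting onto $(\cos\theta t,\sin\theta t,0,\dots)$.

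To check the modulus, write
$$a(t)(x,x)=\sum_kE_k|x_k|^2+\Big(1+\sum_k\beta_k^2\Big)|f_t(x)|^2-2\operatorname{Re}\overline{f_t(x)}\,g_t(x),$$
where $f_t(x):=(Q(t)^*x)_1$ and $g_t(x):=\sum_k\beta_k\sqrt{E_k}\,e^{i\nu_kt}x_k$. These functionals are uniformly bounded on $H^+$. With $h:=|t-s|$, concavity and (4.5) give

$$\|f_t-f_s\|\le\theta h\le\frac{\theta\,\omega(h)}{\omega(1)},\qquad\|g_t-g_s\|^2=\sum_k\beta_k^2|e^{i\nu_kh}-1|^2\le96\,\omega(h)^2 .$$

So Condition 4.1 holds with $\rho=1$.

**Step 3: well-posedness.** In terms of $w:=Q^*u$, equation (1.1) becomes the autonomous system

$$\begin{aligned}w_0'&=\theta w_1,\\ i\varepsilon w_1'&=-i\varepsilon\theta w_0+\Big(1+\sum_k\beta_k^2\Big)w_1-\sum_k\beta_k\sqrt{E_k}\,w_k,\\ i\varepsilon w_k'&=(E_k-\varepsilon\nu_k)w_k-\beta_k\sqrt{E_k}\,w_1.\end{aligned} \tag{4.8}$$

Fix $\varepsilon>0$. Whenever the denominator is nonzero, put
$$c_k:=\frac{\beta_k\sqrt{E_k}}{E_k-\varepsilon\nu_k}.$$
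Since $E_k/\nu_k\to0$, there is $N$ such that $\varepsilon\nu_k\ge2E_k$, and hence $E_kc_k^2\le\beta_k^2$, for $k>N$. Replacing $w_k$ by $z_k:=w_k-c_kw_1$ for $k>N$ is therefore a bounded invertible change of variables in $H^+$. It turns the corresponding equations into
$$i\varepsilon z_k'=(E_k-\varepsilon\nu_k)z_k-i\varepsilon c_kw_1'.$$

By (4.8), $w_0'$, $w_1'$ and the $w_k'$ with $k\le N$ are given by bounded functionals on $H^+$. So the transformed system is a bounded perturbation of a diagonal skew-adjoint system in $H^+$. Thus (4.8) is solved by a strongly continuous group $\Gamma_\varepsilon$ on $H^+$.

Put $U_\varepsilon(t,s):=Q(t)\Gamma_\varepsilon(t-s)Q(s)^*$. For $x\in H^+$, the function $u=U_\varepsilon(\cdot,s)x$ is continuous in $H^+$ and solves $i\varepsilon u'=a(t)(\cdot,u)$ in each coordinate. The right-hand side is continuous in $H^-$, so $u$ is a $C^1$ solution in $H^-$. Its norm in $H$ is constant, so $U_\varepsilon$ extends to a unitary propagator on $H$. This proves (ii).

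**Step 4: the resonance.** Let $\varepsilon=\varepsilon_n$ and $w(0)=(1,0,0,\dots)$, so that $\|w(t)\|=1$. Now every $c_k$ is defined. For $k\notin G_n$, (4.6) gives $|E_k-\varepsilon_n\nu_k|\ge\frac34E_k$, and hence $c_k^2\le2\beta_k^2$. On the block $G_n$, (4.7) gives
$$\sum_{k\in G_n}c_k^2\le\frac2{n^2}\sum_{k\in G_n}\varepsilon_n\nu_k\beta_k^2\le\frac2n.$$
Therefore

$$\sum_kc_k^2\le\frac2n+\frac{\delta^2}8. \tag{4.9}$$

Put $\zeta:=w_1+\sum_kc_kw_k$. The termwise differentiated series converges uniformly, because $w$ is bounded in $H^+$ and $(\beta_k)\in\ell^2$. When (4.8) is inserted, the terms containing $w_k$ cancel, and we obtain

$$w_0'=\theta\zeta-\theta\sum_kc_kw_k,\qquad\zeta'=-\theta w_0+\frac{r_n}{i\varepsilon_n}w_1,$$

where
$$r_n:=1-\sum_k\beta_k^2\frac{\varepsilon_n\nu_k}{E_k-\varepsilon_n\nu_k}.$$
By (4.6) and (4.7),
$$|r_n|\le2\sum_{k>N_n}\beta_k^2\le2^{1-N_n}\le\varepsilon_n^2.$$

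So $(w_0,\zeta)$ starts at $(1,0)$ and solves the equation of a rotation with angular velocity $\theta$, up to a forcing term. By (4.9), the norm of that term is at most $\theta(2/n+\delta^2/8)^{1/2}+\varepsilon_n$. Since $\cos\theta=0$, variation of constants gives

$$\|P(1)U_{\varepsilon_n}(1)P(0)\|=|w_0(1)|\le\frac\pi2\Big(\frac2n+\frac{\delta^2}8\Big)^{1/2}+\varepsilon_n .$$

The right-hand side tends to $\pi\delta/(4\sqrt2)<\delta$, which proves (iii). ∎

Theorems 4.4 and 4.7 show that (1.3) is necessary and sufficient for the adiabatic theorem to hold for all forms with modulus $\omega$. The threshold is the same with and without a spectral gap. Theorem 4.7 also shows that, in Theorem 3.4, well-posedness on the domains $D(A(t))$ cannot be replaced by well-posedness on a common form domain.
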